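\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\LL{{\mathbb L}}
\def\cO{{\mathcal O}}
\def\E{{\mathcal E}}

\begin{document}

\title{On ruledness and rationality of varieties of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^N$ be a nondegenerate complex variety, with arbitrary singularities, of dimension $k\geq 3$, degree $d$ and codimension $c$, where $c$ is large in terms of $k$. We prove that $X$ is birationally ruled if $(k+1)d<3kc+3$, and that it is rational if it is rationally connected and $4d<9c+3$. The second bound is optimal in every dimension. The first is optimal for threefolds, and in every dimension in which some cubic hypersurface is not ruled.
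\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^N$ be an irreducible nondegenerate variety of dimension $k$, degree $d$ and codimension $c$. A classical theorem says that a surface with $d\leq 2c+1$ is \emph{ruled}, that is, birational to a product with $\PP^1$. The $K3$ surfaces show that this is the best possible bound. We ask for the corresponding bounds for ruledness and rationality when $k\geq3$, where a variety covered by rational curves need not be ruled.

The range $d\leq 2c+1$ is well understood. It was studied by Ionescu \cite{io1} for smooth varieties and by Mella \cite{me} for threefolds. Building on work of Fano, Morin and Campana--Flenner \cite{cf}, Ciliberto and Fontanari \cite{cifo} proved that a variety whose general surface section $S$ is ruled is birational to $S\times\PP^{k-2}$, with the possible exception of cubic hypersurfaces. In particular $X$ is ruled if $c\geq2$ and $d\leq 2c+1$. In another direction, Ionescu \cite{io2} showed that a manifold with $d\leq N$ is rational or Fano; see also \cite{kp}.

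To our knowledge $d\leq 2c+1$ is the best bound known in large codimension. Beyond it the surface sections need not be ruled, and the results above do not apply. We show that the threshold lies higher, at a place determined by pencils of cubic hypersurfaces.

Denote by $\nu(X)$ the least dimension of a variety $Z$ such that $X$ is birational to $Z\times\PP^{k-\dim Z}$. Thus $X$ is ruled if and only if $\nu(X)<k$.

\begin{thm}\label{main}
For every $k\geq3$ there is an integer $c_0(k)$ with the following property. Let $X\subset\PP^N$ be an irreducible nondegenerate variety of dimension $k$, degree $d$ and codimension $c\geq c_0(k)$. If $\nu(X)\geq j\geq3$, then
\[ (j+1)\,d\ \geq\ 3jc+3. \]
If $j=k$ and equality holds, then $X$ is a divisor on a rational normal scroll, and it is swept out by a pencil of cubic hypersurfaces in the rulings.
\end{thm}

The two extreme values of $j$ give the following.

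\begin{cor}\label{ruled}
If $c\geq c_0(k)$ and $(k+1)d<3kc+3$, then $X$ is ruled.
\end{cor}

\begin{cor}\label{rational}
If $c\geq c_0(k)$ and $4d<9c+3$, then $X$ is birational to the product of a surface and $\PP^{k-2}$. If moreover $X$ is rationally connected, then it is rational.
\end{cor}

Every cubic hypersurface of dimension $k$ has birational models of arbitrarily large codimension with $(k+1)d=3kc+3$ (Example \ref{sharp}). It follows that Corollary \ref{rational} is optimal for every $k\geq3$, and that Corollary \ref{ruled} is optimal for $k=3$. For $k\geq4$, any improvement of Corollary \ref{ruled} would force all cubic $k$-folds to be ruled. The assumption on $c$ cannot be dropped (Example \ref{other}).

The proof has two parts. In the first we bound the genus of a curve section and run a minimal model program directed by the hyperplane class. This method is due to Reid \cite{re} and Mella \cite{me}; see also \cite{kns}. Together with Birkar's boundedness theorem, it produces a pencil of divisors of bounded degree on $X$. In the second part we estimate the degree of a variety carrying such a pencil, using Mumford's Chow weights \cite{mu}. The point is that a small degree makes the generic member very unstable, and a Tsen-type count turns instability into a ruling.

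The outcome of the second part holds in any codimension. We state it with the terminology of Definition \ref{pair}.

\begin{prop}\label{fib}
Let $(X,H)$ be a pair of dimension $k$ with $\nu(X)\geq j\geq3$, and let $X\to B$ be a fibration over a curve with fibers of degree $e$.
\begin{itemize}
\item[(i)] If $e\geq4$, then
\[ d\geq\Big(\frac{3j}{j+1}+\frac1{16(e+k-2)}\Big)(c-e+3). \]
\item[(ii)] If $e\leq3$ and $(X,H)$ is not a scroll, then $|H|$ maps the general fiber onto a cubic hypersurface in its span, and $(k+1)d\geq3kc$. If in addition $X$ is not ruled, then $(k+1)d\geq3kc+3$, and equality implies $B\simeq\PP^1$.
\end{itemize}
\end{prop}

Section \ref{basic} contains the definitions and two preliminary lemmas. In Section \ref{pencils} we construct the pencil and deduce Theorem \ref{main} from Proposition \ref{fib}, which is proved in Section \ref{curves}. Section \ref{final} discusses the constant $c_0(k)$ and what remains open.

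\section{Basic definitions and notation}\label{basic}

The ground field is $\CC$ unless another one is named. We write $x_+=\max\{x,0\}$ and
\[ \gamma_j=\frac{3j}{j+1}. \]
Projective bundles parametrize one-dimensional quotients. A \emph{fibration} is a surjective morphism with connected fibers of positive dimension.

\subsection{Pairs and ruled varieties}

\begin{defn}\label{pair}
A \emph{pair} $(X,H)$ consists of a smooth projective variety $X$ and a divisor $H$ such that $|H|$ is base point free and maps $X$ birationally onto its image. We set
\[ k=\dim X,\qquad d=H^k,\qquad c=h^0(X,H)-k-1 . \]
The \emph{degree} of a subvariety $F\subset X$ is $H^{\dim F}\cdot F$. We freely replace $X$ by a smooth birational model dominating it, and $H$ by its pull-back. The pair is a \emph{scroll} if some such model has a fibration with general fiber of degree one.
\end{defn}

We always have $c<d$. For a scroll with base $Z$, the generic fiber is birational to a linear space over $\CC(Z)$. Hence $X$ is birational to $Y\times\PP^1$ for a general $Y\in|H|$.

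If $T$ is an integral variety over a function field $\LL$ over $\CC$, then $\nu(T)$ denotes the value of $\nu$ on a complex variety with function field $\LL(T)$.

We use two classical results. By the theorem of Tsen and Lang \cite{la}, if $\LL$ has transcendence degree $p$, then a quadratic form over $\LL$ in more than $2^p$ variables has a nontrivial zero; if $p=1$, the Brauer group of $\LL$ is trivial. By the theorem of del Pezzo and Bertini \cite{eh}, a variety of minimal degree is a linear space, or a cone (with possibly empty vertex) over a smooth quadric, the Veronese surface, or a smooth rational normal scroll of degree at least $3$. The vertex is defined over any field of definition of the variety. So is the ruling of such a scroll $T$, since it is given by $|K_T+(\dim T)H|$.

\begin{lemma}\label{low}
Let $\LL$ be a function field of transcendence degree $p\geq1$ over $\CC$, and let $T$ be an integral subvariety of a projective space over $\LL$.
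\begin{itemize}
\item[(i)] If $\deg T\leq2$, then $\nu(T)\leq2^p+p-2$.
\item[(ii)] If $p=1$ and $T$ is geometrically integral of minimal degree, then $\nu(T)\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $T$ is geometrically a union of linear spaces, then $\LL(T)$ is purely transcendental over a finite extension of $\LL$, so $\nu(T)\leq p$. Otherwise $T$ is a cone over a smooth quadric in $u\geq3$ variables. If $u>2^p$, this quadric is $\LL$-rational. If $u\leq2^p$, then $\nu(T)\leq p+u-2$.

(ii) Quadrics are covered by (i). Forms of $\PP^1$ and $\PP^2$ over $\LL$ are trivial, so $T$ is $\LL$-rational in the remaining cases.
\end{proof}

\subsection{Mori fiber spaces of polarized varieties}

By Birkar's theorem \cite{bi}, there is a number $v_f$ such that $(-K_F)^f\leq v_f$ for every terminal Fano variety $F$ of dimension $f$. We may take $v_1=2$ and $v_2=9$.

\begin{lemma}\label{mmp}
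Let $L$ be a nef and big divisor on a smooth projective variety $Y$ of dimension $m$, and let $t>0$ satisfy $(K_Y+tL)\cdot L^{m-1}<0$. Then a smooth model dominating $Y$ has a fibration whose general fiber $F$, of dimension $f\leq m$, satisfies:
\begin{itemize}
\item[(i)] $h^1(\cO_F)=0$;
\item[(ii)] $K_F+tL|_F$ is not pseudoeffective;
\item[(iii)] $L^f\cdot F\leq v_f/t^f$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be the sum of $L$ and an ample $\QQ$-divisor so small that $(K_Y+tA)\cdot L^{m-1}<0$. Then $K_Y+tA$ is not pseudoeffective. By \cite[Cor.~1.3.3]{bchm} and its proof, the $K_Y$-minimal model program with scaling of $A$ ends with a terminal $\QQ$-factorial Mori fiber space $Y'\to Z$. Let $A'$ be the transform of $A$ and $\lambda$ the last scaling constant. Then $K_{Y'}+\lambda A'$ is nef and numerically trivial over $Z$. Moreover $K_Y+\lambda A$ is pseudoeffective, so $\lambda>t$.

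Let $p\colon W\to Y$ and $q\colon W\to Y'$ be a common resolution, and let $F\to F'$ be the induced map of general fibers over $Z$. Then $F'$ is a terminal Fano variety with $-K_{F'}\equiv\lambda A'|_{F'}$, which gives (i). The push-forward of $K_F+tp^*A|_F$ to $F'$ is anti-ample, which gives (ii). Finally $p^*A\leq q^*A'$ by the negativity lemma, so
\[ L^f\cdot F\leq(A')^f\cdot F'\leq v_f/\lambda^f. \qedhere \]
\end{proof}

\section{Pencils on varieties of small degree}\label{pencils}

The pairs considered in this section satisfy
\begin{equation}\label{small}
k\geq3,\qquad c\geq2,\qquad (k+1)d\leq3kc+3 .
\end{equation}

\begin{lemma}\label{genus}
If \eqref{small} holds, then $\big(K_X+(k-3+\frac2k)H\big)\cdot H^{k-1}<0$.
\end{lemma}

\begin{proof}
A general curve section maps birationally onto a nondegenerate curve of degree $d\leq3c$ in $\PP^{c+1}$. By Castelnuovo's bound and \eqref{small}, its genus satisfies
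\[ g\leq(d-1-c)+(d-1-2c)_+\leq\frac{2k-1}{3k}\,d+\frac{k-2}{3k}\,d=\frac{k-1}{k}\,d . \]
Now use $2g-2=(K_X+(k-1)H)\cdot H^{k-1}$.
\end{proof}

Conic bundles and quadric surface bundles require a second minimal model program, on their base.

\begin{lemma}\label{quadric}
Assume \eqref{small} with $k\in\{3,4\}$. Let $\pi\colon X\to Z$ be a fibration over a surface, and assume that $H$ maps its general fiber birationally onto a smooth quadric. Then either $d\leq648$, or a model of $X$ has a fibration over a curve with fibers of degree at most $24$.
\end{lemma}

\begin{proof}
Let $\varphi\colon X\to\PP^N$ be given by $|H|$. After modifying $Z$ and $X$, we may assume that $Z$ is smooth and that the image of $X$ in $Z\times\PP^N$ is flat over $Z$. Then
\begin{equation}\label{flat}
\dim\varphi(\pi^{-1}(z))=k-2\quad\text{for all }z\in Z .
\end{equation}
The sheaf $\E=\pi_*\cO_X(H)$ is locally free of rank $k$ on the complement $Z^\circ$ of a finite set. We identify divisor classes on $Z^\circ$ and on $Z$. Over $Z^\circ$ there is a proper birational morphism $\psi$ from $X$ onto a divisor $Q\in|2\xi+D|$ in $\PP(\E)$. Here $\xi$ is the tautological class, $\psi^*\xi=H$, and $D$ comes from $Z$.

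We claim that $Q$ is normal. If not, it is singular along a prime divisor lying over a curve in $Z$. Let $z$ be a uniformizer at the generic point of that curve. In a suitable local basis $x_1,\dots,x_k$ of $\E$, the equation of $Q$ has the form
\[ x_1^2+zx_1\ell(x)+z^2q(x)=0 . \]
As $X$ is normal, $x_1/z$ is then a local section of $\E$. This is absurd, and the claim follows.

By adjunction, $K_X+(k-2)H-\pi^*(K_Z+c_1(\E)+D)$ is therefore equivalent to a combination of prime divisors which are $\psi$-exceptional or lie over $Z\setminus Z^\circ$. All of them have degree zero, because $\varphi$ factors through $\psi$ over $Z^\circ$ and because of \eqref{flat}. Set
\[ M=\pi_*(H^{k-1})=2c_1(\E)+D . \]
This is a nef class on $Z$, and Lemma \ref{genus} gives
\begin{equation}\label{adj}
(K_Z+c_1(\E)+D)\cdot M=(K_X+(k-2)H)\cdot H^{k-1}<\frac{k-2}{k}\,d .
\end{equation}

A general surface section $S$ of $X$ has degree two over $Z$. On $S$ we have $H\cdot\pi^*M=M^2$ and $(\pi^*M)^2=2M^2$. Also $M^2>0$, since $\pi^*M-H$ is effective on $S$. The Hodge index theorem now gives $M^2\geq2d$.

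The discriminant $\Delta=2c_1(\E)+kD$ of $Q$ is effective, and
\[ c_1(\E)+D=\frac{(k-2)M+\Delta}{2(k-1)} . \]
Substituting in \eqref{adj}, we get for both values of $k$
\[ K_Z\cdot M<\frac{k-2}{2}\Big(\frac1k-\frac1{k-1}\Big)M^2=-\frac{M^2}{12}. \]
Apply Lemma \ref{mmp} to $(Z,M)$ with $t=1/12$. Either $2d\leq M^2\leq9\cdot12^2$, or $Z$ has a pencil, possibly irrational, whose general member $C$ is irreducible with $M\cdot C\leq24$. In the second case the induced pencil on $X$ has degree at most $H^{k-1}\cdot\pi^*C=M\cdot C$.
\end{proof}

\begin{prop}\label{pencil}
There are numbers $d_0(k)$ and $e_0(k)$ with the following property. Let $(X,H)$ satisfy \eqref{small}, with $\nu(X)\geq3$ and $d>d_0(k)$. Then either $(X,H)$ is a scroll, or a model of $X$ has a fibration over a curve with fibers of degree at most $e_0(k)$.
\end{prop}

\begin{proof}
Assume that the pair is not a scroll. By Lemma \ref{genus} we can apply Lemma \ref{mmp} with $t=k-3+\frac2k$. We obtain a fibration $X\to Z$ whose general fiber $F$ has dimension $f$ and degree $e\leq v_f/t^f$. If $f=k$, then $d$ is bounded. If $f=k-1$, we are done. So let $f\leq k-2$, and note that
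\[ h^0(K_F+iH)=0\quad\text{for }i\leq k-3 . \]

Cut $F$ successively by general members of $|H|$, down to a curve $C$. By Kawamata--Viehweg vanishing, all the sections of dimension at least two are regular. For the same reason the restriction maps
\[ H^0(K_F+(f-1)H)\to H^0(K_C),\qquad H^0(K_F+fH)\to H^0(K_C+H) \]
are onto. The first map shows that $C\simeq\PP^1$. If $f\leq k-3$, the second gives $e=1$, which is excluded. Hence $f=k-2$. Regularity also gives $h^0(F,H)=e+f$.

Thus $H$ maps the generic fiber birationally onto a variety $T$ of minimal degree over $\CC(Z)$, where $Z$ is a surface. If $k=3$, then $e=2$ by Lemma \ref{mmp}(ii). Let $k\geq4$. Since the pair is not a scroll, $T$ is not a linear space, a cone or a rational normal scroll. It is not a Veronese surface, for then $k=4$ and $K_F+\frac32H$ would be pseudoeffective.

So in all cases $T$ is a smooth quadric in $k$ variables. If $k\geq5$, it is rational over $\CC(Z)$, contrary to $\nu(X)\geq3$. Therefore $k\leq4$, and Lemma \ref{quadric} applies.
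\end{proof}

We can now prove the main results, assuming Proposition \ref{fib}.

\begin{proof}[Proof of Theorem \ref{main}]
Resolving the singularities and passing to the complete linear system preserves $d$ and does not decrease $c$. So it is enough to treat pairs. We use induction on $k$, and we take $c_0(k)$ nondecreasing in $k$.

Suppose that $(X,H)$ is a scroll, and let $Y\in|H|$ be general. Then $k-1\geq\nu(Y)\geq\nu(X)\geq j$. The pair $(Y,H|_Y)$ has the same $d$, and its $c$ is at least as large. The inequality follows by induction.

Now suppose that $(X,H)$ is not a scroll and that
\begin{equation}\label{contra}
(j+1)d\leq3jc+3 .
\end{equation}
This reads $d\leq3c-3(c-1)/(j+1)$, so it implies \eqref{small}. For large $c$, Proposition \ref{pencil} gives a fibration $\pi\colon X\to B$ over a curve with fibers of degree $e\leq e_0(k)$.

If $e\geq4$, then Proposition \ref{fib}(i) and \eqref{contra} bound $c$ in terms of $k$. So we may assume $e\leq3$. Then $(k+1)d\geq3kc$ by Proposition \ref{fib}(ii), and comparison with \eqref{contra} gives $(k-j)c\leq k+1$. For $c>k+1$ this forces $j=k$, so that $X$ is not ruled.

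By Proposition \ref{fib}(ii) again, equality holds in \eqref{contra} and $B\simeq\PP^1$. The spans of the cubic fibers form the rational normal scroll defined by the globally generated part of $\pi_*\cO_X(H)$.
\end{proof}

Corollary \ref{ruled} is the case $j=k$. Corollary \ref{rational} is the case $j=3$, together with the rationality of rationally connected surfaces.

\begin{example}\label{sharp}
Let $W\subset\PP^{k+1}$ be an irreducible cubic hypersurface. The blow-up of $\PP^{k+1}$ along a general linear space of codimension two is the bundle $\PP(\cO(b+1)\oplus\cO(b)^{\oplus k})$ over $\PP^1$. For $b\geq1$ we embed it as a rational normal scroll. The strict transform $W_b$ of $W$ has
\[ c=(k+1)b+1,\qquad d=3kb+3,\qquad\text{so that}\qquad (k+1)d=3kc+3 . \]

A smooth cubic threefold is rationally connected and irrational \cite{cg}, hence not ruled. So both corollaries are optimal for threefolds, even for smooth ones.

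A very general cubic threefold $W$ is not stably rational \cite{egs}. The cones over $W_b$ are therefore irrational and rationally connected, and they satisfy $4d=9c+3$. So Corollary \ref{rational} is optimal in every dimension $k\geq3$.
\end{example}

\begin{example}\label{other}
Let $W$ be a smooth cubic threefold. Its second Veronese embedding has $d=24$ and $c=11$, so $4d<9c+3$. Hence $c_0(3)>11$.

Let $E$ be an elliptic normal curve of degree $b$. The Segre product $E\times W$ is not ruled, since a ruling would be contracted by the projection to $E$ and would induce a ruling of $W$. It has $d=12b$ and $c=5b-5$. So the coefficient $\gamma_4=12/5$ is optimal for fourfolds.
\end{example}

\section{Fibrations over curves}\label{curves}

In this section we prove Proposition \ref{fib}. Throughout, $\KK=\CC(B)$ is the function field of a smooth projective curve.

\subsection{Chow weights}

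Let $T\subset\PP^{r-1}$ be a nondegenerate geometrically integral variety over $\KK$ or $\CC$, of dimension $k-1$ and degree $e$. Let $R=\bigoplus R_n$ be its coordinate ring. Give the coordinates $x_1,\dots,x_r$ integer weights $a_1\geq\dots\geq a_r\geq0$, and set $|a|=\sum a_i$. Let $R_n^p\subset R_n$ be the span of the monomials of weight at least $p$.

\begin{defn}[cf.\ \cite{mu}]
The \emph{Chow weight} of $T$ is
\[ w(T,a)=\lim_{n\to\infty}\frac{k!}{n^k}\sum_{p\geq1}\dim R_n^p . \]
\end{defn}

The sum is the total weight of a monomial basis of $R_n$ adapted to the filtration. To see that the limit exists, let $T(a)$ be the closure of the image of $T\times\mathbb A^1$ under
\[ (x,z)\longmapsto(z^px_i)_{1\leq i\leq r,\ 0\leq p\leq a_i}\in\PP^{|a|+r-1}. \]
Its coordinate ring in degree $n$ is $\bigoplus_{p\geq0}z^pR_n^p$. For $a\neq0$ it is birational to $T\times\mathbb A^1$, and so $w(T,a)=\deg T(a)$.

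The Chow weight depends only on the filtration of $R_1$. We may therefore change coordinates so that any given subspace of $R_1$ is spanned by coordinates.

\begin{lemma}\label{rules}
\begin{itemize}
\item[(i)] For an integer $m\geq0$ we have $w(T,ma)=m\,w(T,a)$. Adding $m$ to all the weights adds $kem$ to $w(T,a)$.
\item[(ii)] Let $T\dashrightarrow T'$ be the projection given by some of the coordinates, with weights $a'$. If its generic fiber has degree $\delta$, then $w(T,a)\geq\delta\,w(T',a')$. In particular $w(T,a)\geq ea_1$.
\item[(iii)] If $T$ is a hypersurface and $\beta$ is the least weight of a monomial in its equation, then $w(T,a)=e|a|-\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is clear from the description by monomial bases.

(ii) We may assume $a'\neq0$. Then $T(a)\dashrightarrow T'(a')$ is a linear projection with general fiber of degree $\delta$. On a resolution, the two hyperplane classes $H$ and $H'$ are nef, and $H-H'$ is effective. With $k'=\dim T'(a')$ we get $H^k\geq H^{k-k'}\cdot(H')^{k'}=\delta\deg T'(a')$. For the last assertion use the single coordinate $x_1$.

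(iii) The associated graded ring of $R$ is defined by the part of weight $\beta$ of the equation. So the total weight of $R_n$ is
\[ |a|\binom{n+k}{k+1}-|a|\binom{n-e+k}{k+1}-\beta\binom{n-e+k}{k}, \]
which equals $(e|a|-\beta)n^k/k!+O(n^{k-1})$.
\end{proof}

\begin{lemma}\label{weights}
Let $(X,H)$ be a pair and $\pi\colon X\to B$ a fibration with fibers of degree $e$. Let $T\subset\PP^{r-1}_\KK$ be the image of the generic fiber under $|H|$, inside its linear span. Then $\deg T=e$, and there are coordinates and weights such that
\[ d\geq w(T,a)\qquad\text{and}\qquad h^0(X,H)\leq|a|+r . \]
\end{lemma}

\begin{proof}
The generic fiber maps birationally onto $T$, so $\deg T=e$. Fix $P\in B$ and set $F=\pi^*P$. For $p\geq0$ let $V_p$ be the $\KK$-span of $H^0(X,H-pF)$. Set $a_i=\max\{p:\dim V_p\geq i\}$, and choose $\KK$-independent sections $x_i\in H^0(X,H-a_iF)$ for $1\leq i\leq r$.

Sections of a vector bundle which are independent at $P$ are independent over $\KK$. Hence
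\[ h^0(H-pF)-h^0(H-(p+1)F)\leq\dim V_p . \]
Summing over $p$ gives $h^0(H)\leq|a|+r$.

Let $\{x^I\}$ be an adapted monomial basis of $R_n$. Then $H^0(X,nH)$ contains the direct sum of the spaces $H^0(B,(a\cdot I)P)\,x^I$. By Riemann--Roch,
\[ h^0(nH)\geq\sum_I a\cdot I-g(B)\dim R_n . \]
Letting $n\to\infty$ gives $d\geq w(T,a)$.
\end{proof}

The next estimate makes no birational assumption. For curves it is Xiao's method \cite{xi}; compare also \cite{re}.

\begin{lemma}\label{xiao}
If $\dim T\geq1$, then $w(T,a)\geq\frac{2e}{e+1}|a|$.
\end{lemma}

\begin{proof}
The Chow weight is unchanged by field extension, and $\overline\KK\simeq\CC$. So we may work over $\CC$.

First let $T$ be a curve, and set $U_i=\langle x_1,\dots,x_i\rangle$. Nonzero spaces of forms on $T$ satisfy Hopf's inequality $\dim UU'\geq\dim U+\dim U'-1$. So, for $0\leq q\leq n$, the space $U_i^{n-q}U_{i+1}^q$ has dimension greater than $n(i-1)+q$. It lies in $R_n^p$ for $p\leq(n-q)a_i+qa_{i+1}$. Summing over $p$ we obtain
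\[ w(T,a)\geq\sum_{i<r}(2i-1)(a_i-a_{i+1})+2(r-1)a_r=2|a|-a_1-a_r . \]
Lemma \ref{rules}(i) and (ii) also give $w(T,a)\geq e(a_1-a_r)+2ea_r=e(a_1+a_r)$. These two inequalities imply the claim.

In general we may assume $a\neq0$. A general surface section of a resolution of $T(a)$ is a pair of degree $w(T,a)$ with $h^0(H)\geq|a|+2$. The function $z$ fibers it in general curve sections of $T$. These have degree $e$, so they span at most a $\PP^e$. Lemma \ref{weights} and the case of curves give
\[ w(T,a)\geq\frac{2e}{e+1}\,(|a|+1-e). \]
Replace $a$ by $ma$, divide by $m$, and let $m\to\infty$.
\end{proof}

\subsection{Instability and rulings}

An unstable cubic over $\KK$ has a rational singular point. More precisely:

\begin{lemma}\label{tsen}
Let $G$ be a cubic form over $\KK$ in $u$ variables, with arbitrary integer weights $a_i$. Let $\beta$ be the least weight of a monomial of $G$. If $u\beta>3\sum a_i$, then the hypersurface $G=0$ has a singular $\KK$-point.
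\end{lemma}

\begin{proof}
Set $b_i=3a_i-\beta$. Then $\sum b_i<0$, and every monomial of $G$ has nonnegative $b$-weight. Fix $P\in B$ and an effective divisor $D$ bounding the poles of the coefficients of $G$. For a large integer $n$, take
\[ x_i\in H^0(B,-nb_iP)\ \text{ if }b_i<0,\qquad x_i=0\ \text{ if }b_i\geq0 . \]
Then $\partial_lG(x)$ vanishes if $b_l\leq0$, and it lies in $H^0(B,nb_lP+D)$ if $b_l>0$.

The vanishing of all the partial derivatives thus amounts to $n\sum(b_i)_++O(1)$ homogeneous equations over $\CC$, in $n\sum(-b_i)_++O(1)$ unknowns. There are more unknowns than equations, so there is a nonzero solution.
\end{proof}

\begin{prop}\label{chow}
Let $T\subset\PP^{r-1}_\KK$ be as above, with $\nu(T)\geq j\geq3$. Then $e\geq r-k+2\geq3$. Moreover:
\begin{itemize}
\item[(i)] if $e=3$, then $w(T,a)\geq\gamma_j|a|$;
\item[(ii)] if $e\geq4$, then $w(T,a)\geq\big(\gamma_j+\frac1{16r}\big)|a|$.
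\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{low}(ii), $T$ is not of minimal degree. This is the first assertion.

(i) Here $T$ is a hypersurface. Choose the coordinates so that its equation involves as few of them as possible, say $u$. Then $T$ is a cone over a cubic $T_0\subset\PP^{u-1}_\KK$, and $u-1\geq\nu(T)\geq j$. The cubic $T_0$ has no triple $\KK$-point, by the choice of $u$. It has no double $\KK$-point, since projection from such a point would make it $\KK$-rational. Lemma \ref{tsen} gives $\beta\leq3|a|/(j+1)$, and we conclude by Lemma \ref{rules}(iii).

(ii) We use induction on $r$. Since $r\leq e+k-2$, $e\geq4$ and $k\geq j\geq3$, we have
\[ \frac{ke}{r}\geq\frac{4k}{k+2}=\gamma_k+\frac{k(k-2)}{(k+1)(k+2)}\geq\gamma_j+\frac3{20}. \]
By Lemma \ref{rules}(i) we may therefore assume $a_r=0$. Write $w=w(T,a)$. As $r\geq j+1\geq4$, any one of the following is sufficient:
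\begin{equation}\label{enough}
w\geq\tfrac83|a|\ \text{ and }j\leq4;\qquad w\geq\tfrac{32}{11}|a|\ \text{ and }j\leq9;\qquad w\geq3|a| .
\end{equation}
Let $T\dashrightarrow T'\subset\PP^{r-2}_\KK$ be the projection which forgets $x_r$. Its weights $a'$ satisfy $|a'|=|a|$.

\smallskip
\emph{Case 1: $T$ is a cone over $T'$, or the projection is birational.} Then $\nu(T')\geq j$ and $w\geq w(T',a')$. If $\deg T'\geq4$, we are done by induction.

Otherwise the projection is birational and $\deg T'=3$. Let $R'\subset R$ be the coordinate ring of $T'$, so that $(R')^p_n\subset R_n^p$ for all $p$. Set $m=\lfloor n/(8k)\rfloor$. For $p\leq ma_1$ the space $R_n^p$ contains $x_1^mR_{n-m}$. Since $e(1-\frac1{8k})^{k-1}>\frac72$, we get for these $p$ and large $n$
\[ \dim R_n^p-\dim(R')_n^p\geq\dim R_{n-m}-\dim R'_n\geq\frac{n^{k-1}}{2(k-1)!}. \]
Summing over $p$ and using (i), we find
\[ w\geq w(T',a')+\frac{a_1}{16}\geq\Big(\gamma_j+\frac1{16r}\Big)|a| . \]

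In the remaining cases the projection is generically finite of degree at least two.

\smallskip
\emph{Case 2: $T$ is not a hypersurface.} Then $\deg T'\geq2$ and $w\geq2w(T',a')$. By Lemma \ref{xiao} and \eqref{enough}, we may assume that $j\geq5$ and that $T'$ is a quadric.

Let $u\geq3$ be the rank of $T'$. We may assume that its equation involves only $u$ coordinates, of total weight $s$. Let $\beta$ be the least weight of a monomial in this equation. A nonzero term of its determinant shows that $u\beta\leq2s$. By Lemma \ref{rules}(iii),
\begin{equation}\label{first}
w\geq4|a|-2\beta .
\end{equation}
If $u\geq4$, this gives $w\geq3|a|$.

If $u=3$, the three coordinates map $T$ onto a conic over $\KK$. The generic fiber of this map has degree at least $3$, by Lemma \ref{low}(i) with $p=2$ and the assumption $j\geq5$. Lemma \ref{rules}(ii) and (iii) then give $w\geq3(2s-\beta)\geq6\beta$. Adding three times \eqref{first}, we again obtain $w\geq3|a|$.

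\smallskip
\emph{Case 3: $T$ is a hypersurface.} Let $G$ be its equation, so that $w=e|a|-\beta$. Some monomial of $G$ is divisible by $x_r^2$, and some monomial is not divisible by $x_1$. Hence
\begin{equation}\label{second}
\beta\leq(e-2)a_1,\qquad\beta\leq ea_2 .
\end{equation}
As $|a|\geq a_1+a_2$, it follows that $w\geq\frac{e^2}{2e-2}|a|$. By \eqref{enough} we are left with $e=4$ and $j\geq5$.

Set $p=2$ if $j\leq9$, and $p=3$ if $j\geq10$. In both cases $j>2^p+p-2$. Suppose that every monomial of $G$ has degree at least two in $x_1,\dots,x_p$, and consider the map $T\dashrightarrow\PP^{p-1}_\KK$ given by these coordinates. If it is dominant, its generic fiber has degree at most two, which contradicts Lemma \ref{low}(i). If it is not dominant, then $T$ is a cone and $\nu(T)\leq p-1$, again a contradiction.

So some monomial has degree at most one in $x_1,\dots,x_p$, whence $\beta\leq a_1+3a_{p+1}$. Together with \eqref{second} this gives
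\begin{align*}
|a|&\geq\tfrac23a_1+a_2+\tfrac13(a_1+3a_3)\geq\tfrac{11}{12}\beta&&\text{if }p=2,\\
|a|&\geq\tfrac13a_1+a_2+\tfrac23(a_1+3a_4)\geq\tfrac{13}{12}\beta&&\text{if }p=3 .
\end{align*}
Thus $w\geq\frac{32}{11}|a|$ if $j\leq9$, and $w\geq3|a|$ if $j\geq10$. This is \eqref{enough}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fib}]
Let $T\subset\PP^{r-1}_\KK$ and $a$ be as in Lemma \ref{weights}. By Proposition \ref{chow} we have $r\leq e+k-2$, so $|a|\geq c+k+1-r\geq c-e+3$. Part (i) now follows from Proposition \ref{chow}(ii).

We turn to (ii). By Proposition \ref{chow}, $T$ is a cubic hypersurface $G=0$ in $\PP^k_\KK$. The numerical assertions are trivial if $c=0$, so let $c>0$. The cubic $T$ has no singular $\KK$-point: a triple point would make the pair a scroll, and a double point would give $\nu(X)\leq1$.

By Kempf's theorem \cite[Cor.~4.3]{ke}, a form over $\KK$ which is unstable over $\overline\KK$ is destabilized by a one-parameter subgroup defined over $\KK$. Lemma \ref{tsen} therefore shows that $G$ is semistable.

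Let $\E\subset\pi_*\cO_X(H)$ be the subsheaf generated by global sections, where $\pi$ denotes the fibration. It has rank $k+1$. The variety $X$ maps birationally onto a divisor of class $3\xi-D$ in $\PP(\E)$, where $D$ comes from $B$ and the tautological class $\xi$ pulls back to $H$. Setting $\lambda=\deg D$, we have
\[ d=3\deg\E-\lambda . \]
We now use the standard argument with invariants (cf.\ \cite{ch}). Some $\mathrm{SL}_{k+1}$-invariant of degree $n>0$ does not vanish at $G$. It gives a nonzero section of $(\det\E)^{\otimes 3n/(k+1)}(-nD)$. Hence $(k+1)\lambda\leq3\deg\E$, that is,
\[ (k+1)d\geq3k\deg\E . \]
General sections give an exact sequence $0\to\cO_B^{\oplus k}\to\E\to\det\E\to0$, so $c+1\leq h^0(\det\E)$. Thus $\deg\E\geq c$, and the inequality is strict if $g(B)>0$. This proves $(k+1)d\geq3kc$. It also proves $(k+1)d>3kc+3$ when $g(B)>0$.

It remains to treat $B=\PP^1$ with $X$ not ruled. Then $\E=\bigoplus\cO(n_i)$ with $\sum n_i=c$. Set $b_i=n_i-\lambda/3$ and
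\[ h=(k+1)d-3kc=3\sum b_i . \]
Suppose for a contradiction that $h\leq2$.

The coefficient of $x_ix_lx_p$ in $G$ is a binary form of degree $b_i+b_l+b_p$. Let $m$ be congruent to the $b_i$ modulo $\ZZ$, and substitute for $x_i$ a binary form of degree $m-b_i$. Then $\partial_lG(x)$ is a binary form of degree $2m+b_l$. Since $T$ has no singular $\KK$-point, counting coefficients gives
\begin{equation}\label{count}
\sum_i(m+1-b_i)_+\leq\sum_i(2m+1+b_i)_+ .
\end{equation}
There are three possibilities.

(a) \emph{The $b_i$ lie in $\ZZ$.} Then $\sum b_i\leq0$. With $m=-1$, inequality \eqref{count} says that $\sum b_i$ is at least the number of positive $b_i$. So all the $b_i$ vanish, and $G$ has constant coefficients. Then $X$ is ruled, a contradiction.

(b) \emph{The $b_i$ lie in $\frac13+\ZZ$.} With $m=-\frac23$, inequality \eqref{count} reads $\sum(b_i-\frac13)\geq0$. So $h\geq k+1$, a contradiction.

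(c) \emph{The $b_i$ lie in $\frac23+\ZZ$.} Add the inequalities \eqref{count} for $m=-\frac13$ and $m=-\frac43$. The contribution of $b_i$ to the right side minus the left side is $2b_i-\frac13$ if $b_i\leq\frac23$, and $2b_i-\frac43$ otherwise. Hence $2h\geq k+1$.

This forces $k=3$ and $h=2$. It also forces $b_i\leq\frac23$ for all $i$. The inequality for $m=-\frac43$ then gives $b_i\geq-\frac13$. So, up to order,
\[ (b_1,b_2,b_3,b_4)=\big(\tfrac23,\tfrac23,-\tfrac13,-\tfrac13\big). \]
Put $x_1=1$, and let $z$ be an affine coordinate on $B$. Then $G$ has total degree at most two in $z,x_3,x_4$. So $X$ is birational to a surface of degree at most two over $\CC(x_2)$, and $\nu(X)\leq1$ by Lemma \ref{low}(i). This contradiction shows that $h\geq3$.
\end{proof}

\section{Final remarks}\label{final}

The only constants in the proof which are not explicit are the volume bounds $v_f$. For threefolds we may take $v_3=324$ by \cite{jz}. Proposition \ref{pencil} then holds with $d_0(3)=1093$ and $e_0(3)=24$. For $4\leq e\leq24$, Proposition \ref{fib}(i) gives $d\geq(\frac94+\frac1{400})(c-21)$, and this exceeds $(9c+3)/4$ when $c\geq20000$. We obtain:

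\begin{prop}
An irreducible nondegenerate threefold of codimension $c\geq20000$ and degree $d<(9c+3)/4$ is ruled.
\end{prop}

We have not determined the least possible value of $c_0(k)$, nor the exceptions of smaller codimension.

For $k\geq5$ we do not know unconditionally that the coefficient $3k/(k+1)$ in Corollary \ref{ruled} is optimal. By the constructions of Examples \ref{sharp} and \ref{other}, it is optimal as soon as there is a cubic hypersurface of dimension $k$ or $k-1$ which is not ruled.

\end{document}
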